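# A first-order metamagnetic transition in the half-filled Hubbard model: proof at infinite and finite connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

The half-filled Hubbard model in a Zeeman field is studied on a fully connected network with random hopping and on random regular graphs. For $1.61\le U/D\le1.70$, with $D$ the half-bandwidth, the magnetization is proved to jump at a critical field. The result holds at zero and at small positive temperature, and for every sufficiently large finite connectivity. No mean-field equation is assumed and no magnetic order is excluded by hand. For Gaussian hopping, the stability limit of the saturated insulator is obtained exactly for all $U$, and saturation is proved to be continuous for $U<D$.

## I. Introduction

A magnetic field can turn a half-filled metal into a polarized insulator. For weak interactions one expects the minority band to empty gradually. For stronger interactions, the Gutzwiller approximation predicts a first-order (metamagnetic) transition [1,2]. A variational energy cannot establish this, because it gives no lower bound on the energy at intermediate magnetizations.

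Laloux, Georges and Krauth (LGK) [3] treated the problem in infinite dimensions [4,5]. They solved the paramagnetic mean-field equations with a small discrete bath and found coexisting solutions at low temperature. They did not compare free energies, and their zero-temperature coexistence interval fluctuated with the bath size.

Later work added much numerical evidence, both for the equivalent attractive model [6,7] and for the repulsive one [8–11]. The discontinuity itself has remained hard to resolve. Bauer [9] found jumps and hysteresis at $T=0$ but could not exclude a very steep continuous rise. Zhu, Sheng and Zhu [11] found hysteresis, but a continuous magnetization on upward sweeps. Exact results exist for a simplified model with one immobile spin species [12]. We know of no proof for the Hubbard model itself.

This paper gives one, in an explicit interval of $U$. We start from the random-hopping model that LGK use to represent the paramagnetic solution, and then pass to finite connectivity. The main new ingredient is a sharp lower bound on the energy of a dilute gas of reversed spins: it cannot destabilize the saturated state before a single reversed spin does. A Gutzwiller state of finite density does so earlier, and the magnetization must therefore jump.

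Section II defines the model and solves the single-flip problem. Section III states the results. Section IV proves that the Gutzwiller energy is an upper bound. Section V proves the lower bounds and the theorems, and Section VI discusses their scope.

## II. Model, Methods, and the Single Spin Flip

### A. The Hubbard Model on random Networks

Consider $N$ electrons on $N$ sites, with

$$H=-\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}-h\sum_i(n_{i\uparrow}-n_{i\downarrow}),\qquad U>0 .$$

We set $D=1$, so the energy unit of LGK is $1/\sqrt2$. The real symmetric matrix $t$ is drawn from one of three ensembles.

- **(G)** The Gaussian orthogonal ensemble, with $\mathbb E\,t_{ij}^2=(1+\delta_{ij})/4N$. Its limiting density of states is $\rho(\epsilon)=\frac2\pi\sqrt{1-\epsilon^2}$.
- **(W)** $t_{ii}=0$ and $t_{ij}=\xi_{ij}/2\sqrt N$. The $\xi_{ij}$, $i<j$, are independent with a common law of mean 0, variance 1 and finite third absolute moment.
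- **(B)** $t_{ij}=1/2\sqrt z$ on the edges of a uniformly random $z$-regular graph. This is the Bethe lattice without a boundary, and $z$ stays fixed as $N\to\infty$.

We use (G) until Section V D. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. Integer parts are omitted.

Make the usual particle-hole transformation [13], $a_i=c^\dagger_{i\uparrow}$ and $b_i=c_{i\downarrow}$. The saturated state becomes the vacuum. *Sector $n$* contains $n$ particles of each kind and has magnetization $m=1-2x$, where $x=n/N$. Put

$$p_i=a_ib_i,\qquad P=\sum_ip_i^\dagger p_i=\sum_i n^a_in^b_i .$$

Measured from the saturated state, the Hamiltonian is

$$\mathcal H=H_0+2hn,\qquad H_0=\sum_{ij}t_{ij}(a_i^\dagger a_j-b_i^\dagger b_j)+U(n-P).\tag{1}$$

Equivalently $\mathcal H=K-UP$. Here $K=K_a+K_b$ is quadratic, with one-body matrices

$$k_a=\kappa+t,\qquad k_b=\kappa-t,\qquad \kappa=h+U/2 .$$

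Let $E(n)$ be the lowest eigenvalue of $H_0$ in sector $n$. The saturation field is $h_s=\max_{n\ge1}[-E(n)/2n]$.

For a real vector $f$, write $a(f)=\sum_jf_ja_j$, and likewise $b(f)$. These operators have norm $\|f\|$. The norm of a fermion bilinear is at most the trace norm of its matrix, so a change of hopping gives

$$|\delta E(n)|\le2\|\delta t\|_1\le2\sqrt N\,\|\delta t\|_{\rm HS},\tag{2}$$

where HS denotes the Hilbert–Schmidt norm.

### B. Method: Concentration of the free Propagators

We use the following standard facts [14]. One has $t=O\Lambda O^T$, with $O$ Haar distributed on $SO(N)$ and independent of the eigenvalues $\Lambda$. In probability, the eigenvalue distribution tends to $\rho$ and $\|t\|\to1$. A function $f(O)$ that is $L$-Lipschitz in the HS norm satisfies

$$\Pr(|f-\mathbb Ef|>u)\le2e^{-cNu^2/L^2}.\tag{3}$$

For $\kappa>1$ define $\delta=(\kappa-1)/2$ and

$$X(\tau)=e^{-\tau k_a},\qquad Y(\tau)=e^{-\tau k_b},\qquad G(\tau)=\int\rho(\epsilon)e^{-\tau(\kappa+\epsilon)}d\epsilon .$$

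**Lemma 1.** *Fix $\kappa>1$, $\tau_0>0$ and $0<\eta<1$. There is $x_0>0$ such that w.h.p. $k_a,k_b\ge\delta$ and, for all $\tau\le\tau_0$ and all $i$:*

*(i) $|X_{ii}-G|\le\eta$, and likewise for $Y$;*

*(ii) $\sum_{j\in S}X_{ij}^2\le\eta^2$ whenever $i\notin S$ and $|S|\le x_0N$, and likewise for $Y$;*

*(iii) the matrix $M_{ij}=(1-\delta_{ij})X_{ij}Y_{ij}$ satisfies $\|Mv\|\le\eta\|v\|$ whenever $\sum_jv_j=0$.*

*Proof.* Condition on $\Lambda$, with $\|\Lambda\|\le1+\delta$. Then $X$ and $Y$ are contractions and are 2-Lipschitz in $O$. All the quantities involved are uniformly Lipschitz in $\tau$, so it suffices to treat one fixed $\tau$.

By (3) and a union bound, w.h.p.

$$\max_{ij}\big|X_{ij}-\delta_{ij}N^{-1}{\rm tr}X\big|\le C\sqrt{\ln N/N},\tag{4}$$

and likewise for $Y$. This gives (i).

The function $(\sum_{j\in S}X_{ij}^2)^{1/2}$ is 2-Lipschitz, and its mean is at most $\sqrt{|S|/(N-1)}$. There are at most $Ne^{Nx_0\ln(e/x_0)}$ pairs $(i,S)$. Hence (3) gives (ii) for small $x_0$.

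For (iii), call $v$ *flat* if $\|v\|\le1$ and $\max_i|v_i|\le N^{-1/4}$. With $V={\rm diag}(v)$, the function

$$\sum_{ij}v_iX_{ij}Y_{ij}v_j={\rm tr}(VXVY)$$

is then $4N^{-1/4}$-Lipschitz. It deviates from its mean by $u$ with probability at most $2e^{-c'u^2N^{3/2}}$. The flat vectors have a $u$-net of size at most $(3/u)^N$, and the matrix $(X_{ij}Y_{ij})$ has norm at most 1. Removing its diagonal with (4), we find that $Q=M-\mathbb EM$ satisfies $v^TQv\to0$ uniformly over flat $v$.

Any unit vector is a flat vector plus a vector $w$ with $\|w\|\le1$ and at most $\sqrt N$ nonzero entries. By (4), $\|Qw\|\le N^{3/4}\max|Q_{ij}|\to0$. Hence $\|Q\|\to0$.

Finally, the off-diagonal entries of $\mathbb EM$ are all equal, and are at most $1/(N-1)$ in modulus. So $\mathbb EM$ has norm $O(1/N)$ on vectors of zero sum. ∎

With $X_i$ and $Y_i$ the rows of $X$ and $Y$, we shall use the freely evolved pair operator

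$$p_i(\tau)=a(X_i)\,b(Y_i),\qquad p_i(0)=p_i,\qquad \partial_\tau p_i(\tau)=[K,p_i(\tau)].\tag{5}$$

### C. A single reversed Spin

The relevance of two-body binding near saturation was noted in Refs. [6,7,9]. Uhrig [15] treated the single spin flip in infinite dimensions. Here the relevant function is

$$\Pi(\kappa)=\int_0^\infty G(\tau)^2d\tau=\iint\frac{\rho(\epsilon)\rho(\epsilon')}{2\kappa+\epsilon+\epsilon'}\,d\epsilon\,d\epsilon',\qquad\kappa\ge1 .$$

Using $\int\rho(\epsilon)(u+\epsilon)^{-1}d\epsilon=2(u-\sqrt{u^2-1})$, we get

$$\Pi(1)=4-\frac4\pi\int_0^2v\sqrt{4-v^2}\,dv=4-\frac{32}{3\pi}.$$

Put $U_0=1/\Pi(1)=1.6537\ldots$ and define $h_0(U)$ by

$$h_0=1-U/2\quad(U\le U_0),\qquad U\,\Pi(h_0+U/2)=1\quad(U>U_0).\tag{6}$$

Jensen's inequality gives $\Pi>1/2\kappa$, so $h_0>0$.

**Lemma 2.** *If $h<h_0$, then w.h.p. $E(1)+2h<0$.*

*Proof.* It suffices to take $h$ close to $h_0$. If $U\le U_0$, then $\kappa<1$, and we put both particles at their band bottoms.

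If $U>U_0$, then $\kappa>1$ and $U\Pi>1$. Take a unit vector $v$ of zero sum and set $\Gamma=\int_0^\infty XVY\,d\tau$. Then $k_a\Gamma+\Gamma k_b=V$. By Lemma 1, the diagonal of $\Gamma$ is $\Pi v+o(1)$ in $\ell^2$. The expectation of $\mathcal H$ in the unnormalized state $\sum\Gamma_{ij}a_i^\dagger b_j^\dagger|0\rangle$ is therefore $\Pi-U\Pi^2+o(1)<0$. ∎

## III. Overview of the Results

**Theorem 1.** *Consider ensemble (G) at $T=0$.*

*(a) For $U<1$, saturation is continuous. In probability $h_s\to h_0=1-U/2$, and for $h<h_0$ every ground state satisfies*

$$1-m\le C\Big(\frac{h_0-h}{1-U}\Big)^{3/2}+o(1).$$

*(b) For every $U>0$, $h_0$ is the exact stability limit of the saturated state. For $h<h_0$, a single flip lowers the energy w.h.p. For $h>h_0$, there is $x_0>0$ such that w.h.p.*

$$E(n)+2hn\ge0\qquad\text{for all }n\le x_0N.\tag{7}$$

*(c) For $1.61\le U\le1.70$, saturation is discontinuous. There is $x_0>0$, independent of $N$, such that w.h.p.*

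$$h_s\ge0.6785-0.3\,U>h_0,$$

*and every ground state has $m=1$ for $h>h_s$ and $m<1-2x_0$ for $h<h_s$.*

**Theorem 2.** *Let $1.61\le U\le1.70$. There are constants $T_0>0$, $z_0$ and $m_-<m_+$ with the following property. Take $0\le T\le T_0$ and ensemble (G), (W), or (B) with $z\ge z_0$. Then w.h.p. there is a field $h_c$, bounded away from $0$ and $\infty$ uniformly in $N$, such that for every fixed $u>0$ the equilibrium magnetization satisfies*

$$m(h_c-u)\le m_-+o(1),\qquad m(h_c+u)\ge m_+-o(1).$$

In particular, every subsequential thermodynamic limit of the free energy has a kink at a nonzero field. The interval is $2.28\le U\le2.40$ in the units of LGK, and $3.22\le U\le3.40$ in those of Refs. [9,11].

## IV. The Gutzwiller Energy as an Upper Bound

Let $\varepsilon(x)$ be the mean energy in the upper fraction $x$ of the semicircle:

$$x=\frac{\theta-\sin\theta\cos\theta}{\pi},\qquad x\,\varepsilon(x)=\frac{2\sin^3\theta}{3\pi}.\tag{8}$$

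**Proposition 1.** *Let $0<x<1/2$ and $0<d<x(1-x)$. Then w.h.p. $E(xN)/N\le e_G+o(1)$, where*

$$e_G=-2\varepsilon(x)\,\frac{d\,\big(\sqrt{1-x-d}+\sqrt{x-d}\big)^2}{1-x}+Ud.\tag{9}$$

This is the familiar Gutzwiller energy [1,2], which Metzner and Vollhardt derived diagrammatically in infinite dimensions [4]. The proof below needs no convergence assumption on a series.

*Proof.* Set

$$y=\frac d{1-x},\qquad s=\frac{x-y}{1-y},\qquad g^2=\frac{(x-d)(1-x-d)}{d^2},\qquad\lambda=g^2-1=\frac{s(1-s)}{(x-s)^2}.$$

Let $A$ and $B$ project on the $n=xN$ lowest and highest eigenvectors of $t$. Let $\Phi$ be the Slater state in which the $a$ particles fill $A$ and the $b$ particles fill $B$. The trial state is $\psi=g^P\Phi$, and $Z=\|\psi\|^2$ lies in $[1,g^{2N}]$.

Let $H_0'$ be $H_0$ without the diagonal of $t$, and let $E'$ be its lowest eigenvalue in sector $n$. Then $|E'-E(n)|\le\sum_i|t_{ii}|=o(N)$ w.h.p. We first compute $\mathbb E\langle\psi|H_0'|\psi\rangle/\mathbb EZ$.

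*Norm and interaction.* Expanding $g^{2P}=\prod_i(1+\lambda n_i^an_i^b)$ gives

$$Z=\sum_Sw_S,\qquad w_S=\lambda^{|S|}\det A_S\,\det B_S\ge0,$$

where $A_S$ and $B_S$ are principal submatrices.

Let $|S|=k\le n$. The corresponding rows of $O$ have the law of $W^{-1/2}\Xi$, where $\Xi$ is a $k\times N$ standard Gaussian matrix and $W=\Xi\Xi^T$. This frame is independent of $W$. A $k\times k$ Wishart determinant with $\nu$ degrees of freedom is a product of independent $\chi^2_{\nu-l}$ variables, $0\le l<k$ [16]. Apply this to $W$ and to the two disjoint blocks of $n$ columns of $\Xi$. The result is

$$\mathbb E\,[\det A_S\det B_S]=\prod_{l<k}\frac{(n-l)^2}{(N-l)(N+2-l)} .$$

The probabilities $\pi_k=\sum_{|S|=k}\mathbb Ew_S/\mathbb EZ$ therefore obey

$$\frac{\pi_{k+1}}{\pi_k}=\frac{\lambda(n-k)^2}{(k+1)(N+2-k)} .$$

This ratio decreases with $k$, and its limit crosses 1 at $k/N=s$. So $k/N\to s$ under $\pi$. Differentiating $\ln\mathbb EZ$ with respect to $\ln g^2$ gives

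$$\frac{\mathbb E\langle\psi|P|\psi\rangle}{N\,\mathbb EZ}=\frac{g^2}{\lambda N}\sum_kk\pi_k\to\frac{g^2s}{\lambda}=x-d .$$

The interaction thus contributes $Ud$.

*Hopping.* The state $\psi$ depends only on $A$ and $B$. We may therefore replace $t$ by its conditional mean $\bar t=\varepsilon_N(B-A)$, where $\varepsilon_N\to\varepsilon(x)$.

Let $A^S$ project on the vectors in the range of $A$ that vanish on $S$. It is the Schur complement of $A_S$ in $A$ and has rank $n-k$. Define $B^S$ in the same way. For $i\ne j$,

$$g^Pb_i^\dagger b_jg^P=b_i^\dagger b_j\,g^{n^a_i+n^a_j}\prod_{l\ne i,j}(1+\lambda n^a_ln^b_l).$$

Wick's theorem then gives

$$\langle\psi|b_i^\dagger b_j|\psi\rangle=\sum_{S\not\ni i,j}w_SB^S_{ij}\Big[\big(1+(g-1)A^S_{ii}\big)\big(1+(g-1)A^S_{jj}\big)-(g-1)^2(A^S_{ij})^2\Big].\tag{10}$$

The same formula holds for $a$, with $A$ and $B$ exchanged.

Fix $S$ and weight the ensemble by $w_S$. The weighted law is invariant under rotations of the coordinates outside $S$. Hence each of $A^S$ and $B^S$ is a uniformly random projector of rank $n-k$ in dimension $N-k\ge N/2$. By (3), the largest deviation of their entries from $y_k\delta_{ij}$, where $y_k=(n-k)/(N-k)$, has expectation $o(1)$ uniformly in $k$.

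Also $\sum_{ij}|\bar t_{ij}B^S_{ij}|\le\|\bar t\|_{\rm HS}\|B^S\|_{\rm HS}\le CN$. The bracket in (10) can thus be replaced by $(1+(g-1)y_k)^2$, with total error $o(N)$. The remaining sum is

$$\sum_{i\ne j}\bar t_{ij}(A^S-B^S)_{ij}={\rm tr}\,[\bar t\,(A^S-B^S)]+o(N)=-2\varepsilon_N(n-k)+o(N),$$

because $A^S\le A$, $B^S\le B$ and $AB=0$. The hopping energy per site tends to $-2\varepsilon(x)(x-s)(1+(g-1)y)^2$, which equals the first term of (9).

*Return to typical samples.* By the variational principle,

$$\mathbb E[ZE']/\mathbb EZ\le Ne_G+o(N).$$

Gaussian concentration [14] and (2) give $\Pr(|E'-\mathbb EE'|>uN)\le2e^{-cu^2N^2}$. This decays much faster than the weight $Z/\mathbb EZ\le g^{2N}$ can grow. Hence $\mathbb E[ZE']/\mathbb EZ=\mathbb EE'+o(N)$, and the bound holds for $E'$ w.h.p. ∎

## V. Results and Discussion

### A. The weakly correlated Metal

We prove Theorem 1(a). For $\kappa>1$, integrating (5) gives

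$$p_i=\int_0^\infty\Big[a\big((k_aX)_i\big)\,b(Y_i)+a(X_i)\,b\big((k_bY)_i\big)\Big]d\tau .$$

Apply this to any state $\chi$ and take the $\ell^2$ norm over $i$. For the first term, use $\|b(Y_i)\|^2=Y_{ii}(2\tau)$ and

$$\int_0^\infty\sum_i\big\|a\big((k_aX)_i\big)\chi\big\|^2d\tau=\tfrac12\langle K_a\rangle .$$

Lemma 1(i) and $\|Y\|\le e^{-\delta\tau}$ give

$$\int_0^\infty\max_iY_{ii}(2\tau)\,d\tau\to\gamma(\kappa)=\kappa-\sqrt{\kappa^2-1}<1 .$$

The second term is treated in the same way. The Cauchy–Schwarz inequality yields

$$\langle P\rangle^{1/2}\le\big(\gamma/2+o(1)\big)^{1/2}\big(\langle K_a\rangle^{1/2}+\langle K_b\rangle^{1/2}\big).$$

Hence, in every sector,

$$\mathcal H\ge\big(1-U\gamma(\kappa)-o(1)\big)K.\tag{11}$$

For $U<1$, (11) and Lemma 2 give $h_s\to1-U/2$.

Now let $h<h_0$ and apply (11) at the field $h_0+u$, with $u>0$. There the Pauli principle gives $K\ge2N[x(1-\varepsilon(x))-o(1)]$. A ground state at field $h$ has nonpositive energy, so

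$$(1-U)\,x\,\big(1-\varepsilon(x)\big)\le(h_0+u-h)\,x+o(1).$$

By (8), $1-\varepsilon(x)\ge cx^{2/3}$. Letting $u\to0$ finishes the proof. ∎

### B. The polarized Insulator

We prove (7), which together with Lemma 2 gives Theorem 1(b). The argument is a many-body form of the Birman–Schwinger principle, applied one site at a time.

For $h>h_0$ we have $\kappa>1$ and $U\Pi(\kappa)<1$. Take $\tau_0$ and $\eta$, to be fixed at the end, and let $x_0$ be given by Lemma 1. Let $\psi$ be a normalized state of lowest energy $E$ for $\mathcal H$ among the sectors $n\le x_0N$, chosen in a definite sector $n$.

Suppose that $E<0$. Put $\phi_i=p_i\psi$ and $\|\phi\|^2=\sum_i\|\phi_i\|^2=\langle P\rangle$. Since $K\ge2\delta n$,

$$0<2\delta n/U<\|\phi\|^2\le n.\tag{12}$$

The operator $\sum_ip_i$ is the total spin-raising operator, so it lowers the energy by $2h>0$. By minimality of $E$,

$$\sum_i\phi_i=0.\tag{13}$$

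Switch off the interaction at site $i$ by defining

$$W_i=-U\sum_{j\ne i}n^a_jn^b_j,\qquad L_i=K+W_i-E=\mathcal H-E+Up_i^\dagger p_i .$$

Then $L_i\ge0$ in sectors $n$ and $n-1$, and $L_i\psi=Up_i^\dagger\phi_i$. Differentiating $e^{-\tau L_i}p_i(\tau)\psi$ with the help of (5) and integrating, we obtain the exact identity

$$\phi_i=e^{-\tau_0L_i}p_i(\tau_0)\psi+\int_0^{\tau_0}e^{-\tau L_i}[W_i,p_i(\tau)]\psi\,d\tau+U\int_0^{\tau_0}e^{-\tau L_i}p_i(\tau)p_i^\dagger\phi_i\,d\tau.\tag{14}$$

We bound the three terms in the $\ell^2$ norm over $i$.

*First term.* We have $\sum_i\|b(Y_i)\psi\|^2\le\|Y\|^2n$ and $\|X\|,\|Y\|\le e^{-\delta\tau}$. This term is therefore at most $e^{-2\delta\tau_0}\sqrt n$.

*Second term.* The commutator is

$$[W_i,p_i(\tau)]=U\big(\tilde a_i\,b(Y_i)+a(X_i)\,\tilde b_i\big),$$

$$\tilde a_i=\sum_{j\ne i}X_{ij}n^b_ja_j,\qquad\tilde b_i=\sum_{j\ne i}Y_{ij}n^a_jb_j .$$

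On the subspace where the $b$ particles occupy a given set $S$, the operator $\tilde a_i$ annihilates a single fermion mode. Its norm there is $(\sum_{j\in S\setminus i}X_{ij}^2)^{1/2}$, which is at most $\eta$ by Lemma 1(ii). The same holds for $\tilde b_i$. This is the only step that uses the low density. It gives, on sector $n$,

$$\|[W_i,p_i(\tau)]\|\le2U\eta.\tag{15}$$

Moving $a(X_i)$ to the right, we also have

$$[W_i,p_i(\tau)]\psi=U\Big(\sum_jM_{ij}\phi_j+\tilde a_i\,b(Y_i)\psi-\tilde b_i\,a(X_i)\psi\Big).$$

By (13) and Lemma 1(iii), the first expression in the bracket has $\ell^2$ norm at most $\eta\|\phi\|$. Each of the other two has norm at most $\eta\sqrt n$. The second term of (14) is thus at most $3U\eta\tau_0\sqrt n$.

*Third term.* The derivative of $e^{-\sigma L_i}p_i(\sigma)e^{-(\tau-\sigma)L_i}$ with respect to $\sigma$ is

$$-e^{-\sigma L_i}[W_i,p_i(\sigma)]e^{-(\tau-\sigma)L_i}.$$

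So (15) gives, on sector $n$,

$$\|e^{-\tau L_i}p_i(\tau)-p_ie^{-\tau L_i}\|\le2U\eta\tau.\tag{16}$$

Use (16) at time $\tau/2$, together with $\|p_i(\tau/2)\|^2\le X_{ii}(\tau)Y_{ii}(\tau)$. On sector $n-1$ this yields

$$\|p_ie^{-\tau L_i}p_i^\dagger\|=\|p_ie^{-\tau L_i/2}\|^2\le\Big(\sqrt{X_{ii}(\tau)Y_{ii}(\tau)}+U\eta\tau\Big)^2 .$$

By (16) again and Lemma 1(i),

$$\|e^{-\tau L_i}p_i(\tau)p_i^\dagger\|\le G(\tau)^2+2\eta+4U\eta\tau+(U\eta\tau)^2 .$$

The third term is at most $(U\Pi+C\eta)\|\phi\|$, where $C$ depends only on $U$ and $\tau_0$.

Add the three bounds, divide by $\|\phi\|$, and use (12):

$$1\le U\Pi+C\eta+\sqrt{U/2\delta}\,\big(e^{-2\delta\tau_0}+3U\eta\tau_0\big).$$

Since $U\Pi<1$, this is false if we choose first $\tau_0$ large and then $\eta$ small. Hence $E\ge0$. ∎

For large $U$, (6) gives $h_0=J+J^2/U+O(U^{-5})$ with $J=1/4U$. The leading term is the saturation field of the Weiss law used by LGK. For all $U>1$, Lemma 2 and (11) also give $h_0-o(1)\le h_s\le2J+o(1)$.

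### C. The metamagnetic Transition

We prove Theorem 1(c). In (8) and (9) take $\theta=3/4$ and $d=0.6x$. Then $x=x_*=0.079976\ldots$ and

$$2\varepsilon(x_*)=1.68070\ldots,\qquad\frac{0.6\,\big(\sqrt{1-1.6x_*}+\sqrt{0.4x_*}\big)^2}{1-x_*}=0.807419\ldots$$

The product of these two numbers exceeds $1.357$. Define

$$2h_*=1.357-0.6\,U,\qquad2h_1=1.3565-0.6\,U.$$

By Proposition 1, w.h.p.

$$E(x_*N)\le-2h_*x_*N.\tag{17}$$

We next show that $h_1>h_0$ for $1.61\le U\le1.70$. At $h=h_1$ we have $2\kappa=1.3565+0.4U>2$, so we must check that $1/\Pi(\kappa)>U$. The Cauchy–Schwarz inequality gives $2\Pi'^2\le\Pi\,\Pi''$, so $1/\Pi$ is concave. It therefore suffices to check the two endpoints.

At $U=1.61$ we have $1/\Pi(\kappa)>U_0>U$.

At $U=1.70$ we have $2\kappa=2.0365$. Expand $2\kappa\Pi(\kappa)$ in powers of $w=\kappa^{-2}<0.96448$, using the moments of $\epsilon+\epsilon'$. The coefficients are positive, begin with $1,\frac18,\frac5{128}$, and sum to $2\Pi(1)<1.20939$. Hence

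$$2\kappa\Pi\le1+\frac w8+\frac{5w^2}{128}+0.04533\,w^3<1.1976,$$

and $1/\Pi>2.0365/1.1976>1.70$.

Theorem 1(b) now provides $x_0>0$, which we take smaller than $x_*$, such that w.h.p.

$$E(n)\ge-2h_1n\qquad(n\le x_0N).\tag{18}$$

By (17), $h_s\ge h_*>h_0$. Suppose that for some $h<h_s$ a ground state lies in a sector $n\le x_0N$. Its energy is negative, so (18) forces $h<h_1$ and bounds that energy below by $-2(h_1-h)x_0N$. But (17) provides a state of energy at most $-2(h_*-h)x_*N$, which is strictly lower. This contradiction completes the proof. ∎

For $h_0<h<h_s$ the saturated state is thus locally stable without being the ground state. Just below $h_s$, the hopping energy per site is at most $-2hx_0$. Above $h_s$ it vanishes, and the one-particle spectrum consists of two free bands separated by $U+2h-2>0$. The insulator therefore appears with its gap already open.

### D. Finite Temperature and finite Connectivity

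We first transfer the energy bounds to the other ensembles. We use Lindeberg's replacement method, as applied to spin glasses [17], and the comparison between sparse and dense models [18].

**Lemma 3.** *Fix a sequence $n=n(N)$. Then w.h.p. $E(n)/N$ is within $\zeta$ of its mean in ensemble (G). For (G) and (W), $\zeta>0$ is arbitrary. For (B), $\zeta=Cz^{-1/6}$.*

*Proof.* Let $F=-T'\ln{\rm Tr}_ne^{-H_0/T'}$, where $T'$ is an auxiliary temperature. Then

$$E(n)-NT'\ln4\le F\le E(n).\tag{19}$$

By (2), diagonal hopping can be dropped at a cost $o(N)$. Each remaining $t_{ij}$ multiplies an operator of norm at most 2. Duhamel's formula and Hölder's inequality give $|\partial F/\partial t_{ij}|\le2$ and $|\partial^3F/\partial t_{ij}^3|\le C/T'^2$.

Take independent centered entries of variance $1/4N$. Replacing them one at a time by Gaussians changes $\mathbb EF$ by at most $CT'^{-2}\sum_{i<j}(\mathbb E|t_{ij}|^3+N^{-3/2})$. The Efron–Stein inequality gives ${\rm Var}\,F\le CN$. Taking $T'$ small proves the lemma for (G) and (W).

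Next let $2\sqrt z\,t_{ij}$ be independent Poisson variables of mean $z/N$. The mean matrix has trace norm at most $\sqrt z$ and is negligible by (2). The centered entries have variance $1/4N$ and third absolute moment at most $C/N\sqrt z$. Choosing $T'=z^{-1/6}$ gives an error $Cz^{-1/6}$ per site.

Apart from loops, this multigraph arises by pairing consecutive letters in a word of independent uniform vertices, of length $zN+o(N)$. Adjust the length to $zN$. At each vertex that occurs more than $z$ times, select the surplus occurrences at random, and reassign them at random to fill the deficient vertices. W.h.p. this changes at most $N\sqrt z$ letters.

The new word is exchangeable and contains each vertex exactly $z$ times, so it realizes the $z$-regular configuration model. In both multigraphs, loops and multiple edges contribute $o(N)$ to the squared HS norm. Hence $\|\delta t\|^2_{\rm HS}\le CN/\sqrt z$, and by (2) the energy per site changes by at most $Cz^{-1/4}$.

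For fixed $z$, the configuration model is simple with probability bounded below, and conditioned on this it is a uniform regular graph [19]. ∎

*Proof of Theorem 2.* Put $x_2=x_0$ from (18), and choose $x_1$ with $x_2h_1/h_*<x_1<x_2$. Set $\Delta=h_*x_1-h_1x_2>0$. Choose $\zeta$ (and hence $z_0$) and $T_0$ so that $2\zeta+T_0\ln4\le\Delta$.

Let $f(x)$ be the free energy per site of sector $xN$ for $\mathcal H$, so that $f(0)=0$. The spin-lowering operator commutes with $H_0$ and is injective for $n<N/2$. So $E(n)$ is nonincreasing in that range. Apply Lemma 3 at $x_2$ and $x_*$, together with (17)–(19). W.h.p., for all $h$,

$$f(x_*)\le-2(h_*-h)x_*+\zeta,$$

$$f(x)\ge-2h_1x_2+2hx-\zeta-T\ln4\qquad(x\le x_2).\tag{20}$$

For $x_1\le x\le x_2$ it follows that

$$f(x)\ge\frac x{x_*}f(x_*)+\Delta\ge\min\{f(0),f(x_*)\}+\Delta .$$

At every field, these sectors therefore have total Gibbs weight at most $(N+1)e^{-N\Delta/T}$. At $T=0$ they contain no ground state.

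Let $\Omega_<(h)$ and $\Omega_>(h)$ be the free energies per site restricted to $x<x_1$ and to $x>x_2$. The slope of $\Omega_<$ is at most $2x_1$, and that of $\Omega_>$ is at least $2x_2$. They cross at exactly one field $h_c$, and at $h_c\pm u$ they differ by at least $2(x_2-x_1)u$. So the dilute sectors carry all but an exponentially small part of the weight at $h_c+u$, and the dense sectors do so at $h_c-u$. This gives the jump, with $m_+=1-2x_1$ and $m_-=1-2x_2$.

It remains to bound $h_c$. At $h=h_*(1-x_1/x_*)>0$, (20) gives $\Omega_>\le\Omega_<-\Delta+o(1)$, so $h_c$ exceeds this field. By (2), $E(n)\ge-2N$ for all $n$ w.h.p. Since $\Omega_<\le0$, this gives $2h_cx_2\le2+T\ln4$. ∎

## VI. Concluding Remarks and Experimental Relevance

The half-filled Hubbard model has a first-order metamagnetic transition in true equilibrium, of the kind proposed in Refs. [2,3]. It is present at $T=0$, where numerical work had not excluded a steep crossover. It requires neither infinite connectivity nor a restriction to paramagnetic states. With the same density of states, saturation is continuous for $U<D$, so the jump is an effect of correlations.

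The result has three limitations.

- The interval $1.61\le U/D\le1.70$ comes from a single trial state and is not expected to be optimal. It does not include the value $U/D\simeq2.12$ that LGK studied most closely. Because Theorem 1(b) holds for all $U$, any trial state with $E(n)/n$ bounded strictly below $-2h_0(U)$ would extend the interval.
- The size of the jump and the constants $T_0$ and $z_0$ have not been evaluated.
- The low-field phase has not been proved to be a Fermi liquid.

A field-induced localization transition with hysteresis has been observed in an organic conductor [20]. The present result supports the view that on-site repulsion and Zeeman coupling suffice to produce a first-order transition of this type when antiferromagnetism is frustrated. It does not apply directly to a crystal, where reversed spins can gather in compact droplets and Lemma 1(ii) fails.
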